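# Generic Morse–Smale property for the nonlocal Chafee–Infante equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Moreira proved hyperbolicity of the equilibria of $u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u)$ for nondecreasing $a$ and odd, cubic-like $f$. Transversality of the stable and unstable manifolds has remained open. We prove that the equation is Morse–Smale for an open and dense set of pairs $(a,f)$, both in their class and without monotonicity, symmetry or concavity. For analytic bistable $f$, such as $u-u^3$, it suffices to perturb $a$. We also show that hyperbolicity does not imply transversality, in contrast with the local equation. Finally, we compute the Morse indices for general $f$.

## 1. Introduction

We study
$$u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u)\quad(0<x<\pi),\qquad u(t,0)=u(t,\pi)=0 \tag{1}$$
in $X=H^1_0(0,\pi)$. Here $\lambda>0$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H=L^2(0,\pi)$. As in [CM], a solution-dependent change of time turns (1) into
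$$u_t=u_{xx}+b(r)f(u),\qquad r=\|u_x\|^2,\quad b=\lambda/a. \tag{2}$$
The two equations have the same oriented orbits, hence the same stable and unstable manifolds.

An equilibrium is *hyperbolic* if $0$ is not an eigenvalue of the linearization of (2), which is self-adjoint. This implies strict hyperbolicity in the sense of [CM]. Its *index* is the number of positive eigenvalues. The equation is gradient, so it is *Morse–Smale* if all equilibria are hyperbolic and their stable and unstable manifolds intersect transversally.

### Previous results

Let (CM) denote the following hypotheses: $a$ is nondecreasing, $f\in C^2$ is odd, $f'(0)=1$, $uf''(u)<0$ for $u\ne0$, and $\limsup_{|u|\to\infty}f(u)/u<0$. The linearization involves $a'$, so we take $a\in C^1$, as do [MV] and [ACMV].

* Carvalho and Moreira [CM] proved under (CM) that all equilibria are hyperbolic, except $0$ when $\lambda=a(0)N^2$. They also determined which equilibria are stable.
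* Arrieta, Carvalho, Moreira and Valero [ACMV] dropped oddness of $f$ and monotonicity of $a$, keeping $uf''(u)<0$. They characterized hyperbolicity, and determined whether a hyperbolic equilibrium with $k$ nodal intervals has index $k-1$ or $k$.
* Moreira and Valero [MV] proved under (CM) that the connection graph is that of the Chafee–Infante equation. They point out that structural stability requires transversality, which they call "very challenging" and leave open.

For local equations on an interval, transversality is automatic, by Henry [He2] and Angenent [An1]. Their proofs use the monotonicity of the zero number for the linearized equation. The nonlocal term makes this tool unavailable.

### New results

Fix $\lambda>0$ and $R>0$. Define
$$\mathcal A^K=\{a\in C_b^K[0,\infty):\inf a>0\},$$
$$\mathcal F^K=\{f\in C^K(\mathbb R): f(0)=0,\ uf(u)<0\text{ for }|u|\ge R\}.$$
These sets carry the $C_b^K$ norm and the $C^K[-R,R]$ seminorm, respectively. Every $f$ in (CM) belongs to $\mathcal F^2$ for large $R$. Call $f\in\mathcal F^2$ *bistable* if it has exactly three zeros $z_-<0<z_+$ and $uf(u)>0$ on $(z_-,z_+)\setminus\{0\}$.

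**Theorem A.**

1. The Morse–Smale pairs $(a,f)$ form an open subset of $\mathcal A^1\times\mathcal F^2$.
2. Let $f$ be bistable and real analytic near $[-R,R]$, and let $K\ge1$. The coefficients $a$ for which (1) is Morse–Smale are open and dense in $\mathcal A^K$. They are also open and dense among the nondecreasing elements of $\mathcal A^K$.
3. The Morse–Smale pairs are open and dense in $\mathcal A^K\times\mathcal F^K$ for every $K\ge2$. They are also open and dense among the pairs in $\mathcal A^1\times\mathcal F^2$ that satisfy (CM).

By the stability theorem for Morse–Smale semiflows [HMO, Ch. 6], the flow on the attractor is therefore generically structurally stable. Under (CM), combining Theorem A with [MV] shows that, generically, the orbits from an equilibrium with $k$ nodal intervals to one with $j<k$ form a nonempty manifold of dimension $k-j$.

**Theorem B.** Let $f(u)=u-u^3$ and $\lambda=1$. There is a smooth $a\in\mathcal A^1$ for which all equilibria are hyperbolic and a heteroclinic orbit joins two equilibria of index $1$. This orbit is not transversal, so the Henry–Angenent theorem fails for (1).

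To describe the equilibria, fix $k\ge1$ and a sign. For $E>0$, let $U(\cdot\,;E)$ solve
$$U''+f(U)=0,\qquad U(0)=0,\qquad U'(0)=\pm\sqrt{2E}.$$
On the open set of $E$ for which $U$ has a $k$-th positive zero $T(E)$, put
$$S=\int_0^TU'(y)^2\,dy,\qquad D=\frac{TS}{\pi},\qquad \Lambda=\frac{T^2}{\pi^2}\,a(D).$$
The function $\phi(x)=U(Tx/\pi;E)$ satisfies $\|\phi'\|^2=D$. It is an equilibrium exactly when $\Lambda(E)=\lambda$. All nonzero equilibria arise in this way.

**Theorem C.** Let $(a,f)\in\mathcal A^1\times\mathcal F^2$. The equilibrium $\phi$ is hyperbolic if and only if $\Lambda'(E)\neq0$. In that case its index is
$$\begin{cases}k-1&\text{if }\Lambda'>0,\ D'>0,\\ k&\text{if }\Lambda'<0,\\ k+1&\text{if }\Lambda'>0,\ D'<0,\end{cases}$$
and these cases are exhaustive. If $f'(u)<f(u)/u$ for $u\ne0$, then $T'>0$ and $D'>0$. If in addition $a$ is nondecreasing, then $\phi$ is hyperbolic of index $k-1$.

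The eigenvalues at $0$ are $\lambda f'(0)/a(0)-n^2$, $n\ge1$. Since $uf''<0$ implies $f'(u)<f(u)/u$, we recover the hyperbolicity and index results of [CM] and [ACMV]. The index $k+1$ cannot occur under their hypotheses, but it does occur in general (Section 3).

The coefficient in Theorem B is not monotone. We do not decide whether transversality holds for *every* pair satisfying (CM).

### Method

We use the Sard–Smale scheme of Brunovský and Poláčik [BP]. Their perturbations depend on $(x,u)$, whereas ours depend only on the scalar $r$. Along an orbit $r(t)$ need not be monotone, so contributions to the Melnikov integral from different times can cancel.

Suppose cancellation occurs on an open set of coefficients. We show that for a *rough* coefficient it can occur only between times with the same value of both $r$ and $\dot r/\|u_{xx}\|^2$. This stronger property passes to *analytic* coefficients by compactness. There it removes the nonlocal term from the adjoint equation, and zero numbers give a contradiction. This use of roughness is similar in spirit to Norris's lemma [No].

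## 2. Preliminaries

Except in Section 7, $t$ denotes the time of (2). Let $A=-\partial_x^2$ with Dirichlet conditions, let $X^\gamma$ be the domain of $A^\gamma$, and put $F(u)=\int_0^uf$.

Equation (2) generates a compact, dissipative $C^1$ semiflow with strict Lyapunov function $\frac12\int_0^ra-\lambda\int_0^\pi F(u)$. It therefore has a connected global attractor. An *entire solution* will mean a solution defined on $\mathbb R$ and bounded in $X$.

Comparison with $\dot y=b(r(t))f(y)$, together with
$$\dot r\le-2\|u_{xx}\|\big(\|u_{xx}\|-b\|f(u)\|\big),\qquad \|u_{xx}\|^2\ge r,$$
shows that entire solutions satisfy
$$|u|\le R,\qquad r\le \bar r:=\pi(\sup b)^2\max_{[-R,R]}f^2. \tag{3}$$
Thus $b(r)f(u)$ is bounded in $X$. By parabolic smoothing, entire solutions are bounded in $X^\gamma$ for $\gamma<3/2$ and equicontinuous in $H^2$. These bounds depend only on $\sup b$ and $\|f\|_{C^1[-R,R]}$.

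The variational equation along an entire solution is $v_t=L(t)v$, where
$$L(t)=-A+B(t),\qquad B(t)v=bf'(u)v-2b'\langle u_{xx},v\rangle f(u),$$
and $b,b'$ are evaluated at $r(t)$. The adjoint equation is
$$-\psi_t=\psi_{xx}+bf'(u)\psi-2b'h\,u_{xx},\qquad h(t):=\langle f(u(t)),\psi(t)\rangle. \tag{4}$$
Let $\mathcal N(u)$ be the space of solutions of (4) on $\mathbb R$ that are bounded in $H$.

**Lemma 1.** Let $(b_l,f_l)\to(b,f)$ in $C_b^1[0,\infty)\times C^1[-R,R]$, and let $u_l$ be corresponding entire solutions. Let $\psi_l$ solve (4) along $u_l$ on $[-\tau_l,\tau_l]$, where $\tau_l\to\infty$ and $\|\psi_l\|\le1$. Then a subsequence of $(u_l,\psi_l)$ converges in $H^2\times H$, locally uniformly in $t$. The limit consists of an entire solution $u$ for $(b,f)$ and some $\psi\in\mathcal N(u)$.

*Proof.* For $u_l$, use the bounds above and Arzelà–Ascoli. The operators $B_l(t)^*$ are then uniformly bounded on $H$ and converge in norm, locally uniformly in $t$. On compact time intervals, smoothing makes $\psi_l$ bounded in $X$ and equicontinuous in $H$. Extract a subsequence and pass to the limit in the variation of constants formulas. ∎

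We use the following standard results.

**Fredholm alternative** ([He1, §7.6], [Zh], [BP]). Let $u$ be a heteroclinic orbit from $\phi_-$ to $\phi_+$, both hyperbolic.

* **(F1)** The bounded solutions of $v_t=Lv$ form a space of dimension at most the index of $\phi_-$. The space $\mathcal N(u)$ is finite-dimensional, and its elements decay exponentially as $|t|\to\infty$.
* **(F2)** For $g\in C_b(\mathbb R;H)$, the equation $v_t=Lv+g$ has a mild solution in $C_b(\mathbb R;X)$ if and only if $\int\langle g,\psi\rangle\,dt=0$ for all $\psi\in\mathcal N(u)$.
* **(F3)** The orbit is transversal if and only if $\mathcal N(u)=\{0\}$.

**Zero number.** Let $y\not\equiv0$ be a bounded solution on $\mathbb R$ of $y_t=y_{xx}+q(t,x)y$, with Dirichlet conditions and bounded $q$. Let $z(y(t))$ be its number of zeros in $(0,\pi)$. Write $\mu_1(p)>\mu_2(p)>\cdots$ for the Dirichlet eigenvalues of $\partial_x^2+p$.

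* **(Z1)** [An2] The number $z(y(t))$ is finite and nonincreasing. It drops whenever $y(t)$ has a multiple zero in $[0,\pi]$.
* **(Z2)** ([He2], [An1], [CCH]) Suppose $q(t,\cdot)\to q_\pm$ exponentially in the sup norm as $t\to\pm\infty$. Then $z(y(t))=n_\pm-1$ for large $\pm t$, where $\mu_{n_-}(q_-)\ge0\ge\mu_{n_+}(q_+)$.

**Sard–Smale theorem** [He3, Ch. 5]. Let $\mathcal X,\mathcal B$ be separable Banach spaces, let $\Omega\subset\mathcal X\times\mathcal B$ be open, and let $\Psi:\Omega\to\mathcal X$ be $C^K$ with $K\ge1$. Suppose that at each zero $D\Psi$ is onto and $D_u\Psi$ is Fredholm of index less than $K$. Then, for all $b$ outside a meagre set, $D_u\Psi$ is onto at every zero $(u,b)\in\Omega$.

If all equilibria are hyperbolic, there are finitely many, and every nonconstant entire solution is heteroclinic. By Lemma 1 and the implicit function theorem, the equilibria of nearby equations are exactly their continuations. Moreover, an equilibrium $\phi$ is hyperbolic exactly when $\mathcal N(\phi)=\{0\}$. Hence (F3) gives
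$$\text{(2) is Morse–Smale}\iff \mathcal N(u)=\{0\}\text{ for every entire solution }u. \tag{5}$$

## 3. Equilibria

Since $\frac12U'^2+F(U)=E$, we have $S=\int_0^T(\frac12U'^2-F(U)+E)\,dy$. Differentiating and integrating by parts gives $S'=T+U'(T)U_E(T)+2ET'$. Differentiating $U(T;E)=0$ gives $U_E(T)=-U'(T)T'$. Therefore
$$S'=T,\qquad \pi D'=T'S+T^2. \tag{6}$$

Put $\nu=T^2/\pi^2$, so that $\phi''+\nu f(\phi)=0$. Let $L_0=\partial_x^2+\nu f'(\phi)$, with Dirichlet eigenvalues $\mu_n$.

**Lemma 2.** We have $\mu_{k+1}<0$, and $\mu_{k-1}>0$ if $k\ge2$. Moreover, $\mu_k$ has the sign of $-T'$.

*Proof.* This is the classical time-map argument. The functions $U'$ and $U_E$ are independent solutions of the linearized ODE. The first has exactly $k$ zeros in $[0,T]$, all interior. The second vanishes at $0$. By Sturm separation, $U_E$ has at least $k-1$ zeros in $(0,T)$ and at most $k$ in $(0,T]$. These two counts are the numbers of positive and of nonnegative eigenvalues of $L_0$.

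Now use $U_E(T)=-U'(T)T'$. If $T'=0$, then $T$ is the $k$-th positive zero of $U_E$. Otherwise the sign of $U_E(T)$ shows that there are $k-1$ zeros when $T'>0$, and $k$ zeros when $T'<0$. ∎

**Proof of Theorem C.** Put $g=f(\phi)$ and $L_\kappa=L_0+\kappa\langle g,\cdot\rangle g$. The linearization at $\phi$ is $L_\kappa$ with $\kappa=2\nu b'(D)$. Since $\nu=b(D)$ at the equilibrium, this value of $\kappa$ satisfies
$$\Lambda'=\frac{\lambda}{2\nu^2}\,(2\nu\nu'-\kappa D'). \tag{7}$$
As in [ACMV], we differentiate along the branch. The function $w=\partial_E\phi$ vanishes at both endpoints and satisfies
$$L_0w=-\nu'g,\qquad\langle g,w\rangle=D'/(2\nu).$$

Let $\kappa$ vary over $\mathbb R$. We claim that $L_\kappa$ has a kernel exactly when $\kappa D'=2\nu\nu'$, and that the kernel is then spanned by $w$.

* If $\nu'\ne0$, then $L_0$ is invertible. Any kernel element is a multiple of $L_0^{-1}g$, hence of $w$. The claim follows from $L_\kappa w=(\kappa D'/(2\nu)-\nu')g$.
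* If $\nu'=0$, then $D'>0$ by (6), and $w$ spans $\ker L_0$. For $\kappa\neq0$, pairing $L_\kappa v=0$ with $w$ gives $\langle g,v\rangle=0$. Then $v$ is a multiple of $w$ orthogonal to $g$, so $v=0$.

Together with (7), this proves the hyperbolicity criterion.

If $D'\ne0$, the index of $L_\kappa$ changes only at $\kappa_*=2\nu\nu'/D'$. It increases there by one, because the simple zero eigenvalue has derivative $\langle g,w\rangle^2/\|w\|^2>0$. Lemma 2 gives the index at $\kappa=0$, so there are three cases.

* If $D'>0$, then $\kappa_*$ has the sign of $T'$. The index is $k-1$ for $\kappa<\kappa_*$ and $k$ for $\kappa>\kappa_*$.
* If $D'<0$, then $T'<0$ and $\kappa_*>0$. The index is $k$ for $\kappa<\kappa_*$ and $k+1$ for $\kappa>\kappa_*$.
* If $D'=0$, then $T'<0$ and $\Lambda'<0$. The index is $k$ for every $\kappa$.

By (7), this is the stated formula.

Finally, $\phi$ is the $k$-th eigenfunction of $\partial_x^2+\nu f(\phi)/\phi$, with eigenvalue $0$. If $f'(u)<f(u)/u$, comparison gives $\mu_k<0$. Hence $T'>0$ and $D'>0$. If also $a'\ge0$, then $\Lambda'>0$. ∎

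To obtain index $k+1$, let $F$ have a nondegenerate local maximum at $u_1>0$, with $F<F(u_1)$ on $[0,u_1)$. Let $F$ next reach the level $F(u_1)$ with positive slope. On the positive branch with $k=1$ we have $D\to\infty$ as $E\downarrow F(u_1)$, so $D'<0$ somewhere. At such a point, choose $a(D)$ and $a'(D)$ so that $\Lambda=\lambda$ and $\Lambda'>0$.

### A generic condition on the equilibria

Call $(a,f)$ **regular** if all equilibria are hyperbolic, and nonzero equilibria with different numbers of nodal intervals have different values of $\|\phi'\|$. This is an open condition.

We have $S=n^+S^++n^-S^-$. Here $n^\pm$ count the positive and negative nodal intervals, and $S^\pm(E)$ is twice the integral of $\sqrt{2(E-F)}$ over the interval between $0$ and the corresponding extreme value of $U$. Both $S^\pm$ and the moduli of these extreme values are strictly increasing on their whole domains. Increasing $k$ decreases neither $n^+$ nor $n^-$, whatever the initial signs. Also, for an equilibrium, $D$ determines $T$ through $\Lambda=\lambda$, and hence determines $S$.

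**Lemma 3.** If $(a,f)$ is regular, then $r(t)$ is nonconstant along every heteroclinic orbit.

*Proof.* Suppose $r$ is constant. The two limits are distinct, so both are nonzero. By regularity they have the same $k$. The function $u$ solves a linear equation with potential $bf(u)/u$, and its zero number is constant. By (Z1), $u_x(t,0)$ never vanishes, so the limits have the same initial sign. They have the same $S$, hence the same $E$. Thus they coincide, a contradiction. ∎

**Lemma 4.**

1. If $f$ is bistable and analytic near $[-R,R]$, and $a\in\mathcal A^1$, then $(\sigma a,f)$ is regular for constants $\sigma$ arbitrarily close to $1$.
2. For $K\ge2$, regular pairs with $f$ analytic near $[-R,R]$ are dense in $\mathcal A^K\times\mathcal F^K$.

*Proof.* In (2), scaling $a$ is the same as scaling $\lambda$. Apply Sard's theorem to the countably many functions $\Lambda$. By Theorem C, all equilibria are hyperbolic for almost every $\lambda$. This holds for any $f\in\mathcal F^2$.

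(1) Near such a $\lambda$, the nonzero equilibria form finitely many curves $E_i(\lambda)$, with $E_i'\ne0$. It suffices to show that two curves with different $k$ cannot have the same $D$ on an interval of $\lambda$.

If they did, they would have the same $T$ and $S$ there. Differentiating and using (6) gives $E_1=E_2+c$ for a constant $c$, which we may take nonnegative. Thus $S_1(E+c)=S_2(E)$ on an interval.

For bistable analytic $f$, each $S_i$ is positive and analytic on its domain $(0,E_i^*)$, and tends to $0$ as $E\downarrow0$. Continuing the identity to $E\downarrow0$ forces $c=0$. But at equal $E$, a larger $k$ gives a strictly larger $S$. This is a contradiction.

(2) We may assume that all equilibria are hyperbolic. Suppose $\phi$ and $\tilde\phi$ have the same $D$, and $k>\tilde k$. Equality of their values of $S$ forces $\tilde E>E$. Hence there is a compact interval $I$ in the interior of the range of $\tilde\phi$, disjoint from the range of $\phi$, on which $F$ is strictly monotone.

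Replace $F$ by $F+\varepsilon G$, with $G$ smooth and supported in $I$. Then $\phi$ remains an equilibrium. If $\tilde\phi$ crosses $I$ exactly $n$ times, then on its branch, at $(\tilde E,0)$,
$$\partial_\varepsilon S=-n\int_I \frac{G\,du}{(2(\tilde E-F))^{1/2}},\qquad \partial_\varepsilon T=n\int_I\frac{G\,du}{(2(\tilde E-F))^{3/2}}.$$
The two weights are linearly independent. Choose $G$ so that the first integral vanishes and the second does not. Since $\partial_ES=T\neq0$, the map $(E,\varepsilon)\mapsto(S,T)$ is locally injective. For small $\varepsilon\ne0$, the continuation of $\tilde\phi$ therefore has a different value of $D$ from $\phi$.

Finitely many such steps give a regular pair. Finally, approximate $f$ near $[-R,R]$ by a polynomial vanishing at $0$, and use openness. ∎

## 4. The Melnikov density does not vanish identically

In this section $b\in C^K$ with $K\ge1$, and $f$ is smooth near $[-R,R]$. We fix a heteroclinic orbit $u$ between hyperbolic equilibria $\phi_\pm$, and $\psi\in\mathcal N(u)$.

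**Lemma 5.** We have $u\in C^{K+1}(\mathbb R;X^1)$ and $u_{xx},\psi\in C^K(\mathbb R;X^1)$. If $b$ and $f$ are analytic, then $u$, $u_{xx}$ and $\psi$ are analytic in $t$, with values in $X$, $H$ and $H$ respectively.

*Proof.* Let $Y_j=\bigcap_{\gamma<5/4}C^j(\mathbb R;X^\gamma)$. For $1\le\gamma<5/4$ we have $X^\gamma=H^{2\gamma}\cap H^1_0$. Composition with $f$ is a smooth map on this space, and multiplication by $H^{2\gamma}$ functions preserves it.

Suppose $y_t=-Ay+g$ on $\mathbb R$. The variation of constants formula and the bound $\|A^\theta e^{-At}\|\le Ct^{-\theta}$, $0\le\theta<1$, give
$$g\in C(\mathbb R;X)\ \Rightarrow\ y\in Y_0,\qquad g\in Y_j\ \Rightarrow\ y\in Y_{j+1}.$$
Induction in (2) gives $u\in Y_{K+1}$, and so $u_{xx}=u_t-bf(u)\in Y_K$. By smoothing, $\psi\in C(\mathbb R;X)$. Since $b'(r)\in C^{K-1}$, induction in the time-reversed equation (4) gives $\psi\in Y_K$.

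Solutions of semilinear parabolic equations with analytic right-hand side are analytic in time [He1, Cor. 3.4.6]. Apply this to (2), use $u_{xx}=u_t-bf(u)$, and then apply it to (4). ∎

**Lemma 6.** If $h=\langle f(u),\psi\rangle$ vanishes identically, then $\psi=0$.

*Proof.* Suppose $\psi\ne0$. Equation (4) is now local, so (Z1) and (Z2) apply to $\psi(-t)$, with potential $bf'(u)$. They also apply to $u$, with potential $bf(u)/u$. Write $z_\pm$ for the limiting zero numbers as $t\to\pm\infty$. We claim that
$$z_-(u)\le z_-(\psi)\le z_+(\psi)\le z_+(u)\le z_-(u). \tag{8}$$
The second and fourth inequalities follow from (Z1).

Let $p_\pm$ be the limits of $bf'(u)$. By (Z2), $z_\pm(\psi)=m_\pm-1$, where
$$\mu_{m_-}(p_-)\le0\le\mu_{m_+}(p_+).$$
If $\phi_-\neq0$ has $k$ nodal intervals, Lemma 2 gives $m_-\ge k$. This is the first inequality in (8). If $\phi_+\neq0$ has $j$ nodal intervals, Lemma 2 gives $m_+\le j$. This is the third.

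If one of the limits is $0$, both potentials tend to $b(0)f'(0)$ at that end. The required inequality then follows by applying (Z2) to $u$ as well. This proves (8).

Both zero numbers are therefore constant. By (Z1), neither $u_x(t,\pi)$ nor $\psi_x(t,\pi)$ ever vanishes.

Since $u_t$ solves the variational equation, $\langle u_t,\psi\rangle$ is constant. It is zero because $\psi$ decays. Hence
$$\langle u_{xx},\psi\rangle=\langle u_t,\psi\rangle-bh=0.$$
The function $y=xu_x$ satisfies $y_t=y_{xx}+bf'(u)y-2u_{xx}$. Integration by parts gives
$$\frac d{dt}\langle xu_x,\psi\rangle=-\pi\,u_x(t,\pi)\,\psi_x(t,\pi).$$
So $\langle xu_x,\psi\rangle$ is strictly monotone. But it tends to $0$ at both ends, a contradiction. ∎

By (Z1), $u(t)\ne0$ for every $t$. We may therefore define
$$P=2\|u_{xx}\|^2>0,\qquad Q=-2\langle u_{xx},f(u)\rangle,\qquad\alpha=\frac QP,\qquad \rho=\frac{\dot r}{P}=b(r)\alpha-1. \tag{9}$$
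Lemma 5 gives $h,\rho\in C^K$. Their product has one more derivative.

**Lemma 7.** The functions $r$, $P$, $\alpha$ and $h\rho$ are of class $C^{K+1}$.

*Proof.* For the first three, use Lemma 5. From (2), (4) and $(f(u))_{xx}=f'(u)u_{xx}+f''(u)u_x^2$, we obtain
$$\dot h=-b'Qh-\langle f''(u)u_x^2,\psi\rangle,\qquad\dot\rho=b'Q\rho+b\dot\alpha.$$
The terms containing $b'$ cancel in the derivative of the product:
$$\frac{d}{dt}(h\rho)=b\dot\alpha h-\rho\,\langle f''(u)u_x^2,\psi\rangle.$$
The right-hand side is $C^K$. ∎

## 5. Density of transversality

**Proposition 8.** Let $(a_0,f)$ be regular, with $a_0\in\mathcal A^K$ and $f$ analytic near $[-R,R]$. Then there are arbitrarily $C^K$-small perturbations of $a_0$, supported in a fixed compact interval, for which (1) is Morse–Smale.

*Proof.* Let $J$ be a compact interval containing $[0,\bar r]$ in its interior. Extend $b_0=\lambda/a_0$ to a positive $C^K$ function on $J$. We take $b\in C^K(J)$ as the parameter.

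A small perturbation on $J$ is extended to $[0,\infty)$ with a fixed cutoff, supported in $J$ and equal to $1$ near $[0,\bar r]$. By (3), this cutoff does not affect entire solutions. After approximating $b_0$ on $J$ by a polynomial, we may increase $K$. We assume that $K$ exceeds all indices of equilibria.

**Step 0: compact families of orbits.** Let $V_1,\dots,V_m$ be disjoint closed $\delta$-balls in $X$ around the equilibria of $b_0$. We can choose $\delta$, a number $\tau>0$, and an open ball $\mathcal U\subset C^K(J)$ around $b_0$ with the following property. If $b\in\mathcal U$ and an entire solution $u$ stays in one $V_i$ during $[t-\tau,t+\tau]$, then
$$\|\psi(t)\|\le\tfrac12\max_{[t-\tau,t+\tau]}\|\psi\|\qquad\text{for all }\psi\in\mathcal N(u). \tag{10}$$
Otherwise, take counterexamples with $\delta\to0$, $\tau\to\infty$ and $b\to b_0$. Translate and normalize them. Lemma 1 then gives a nonzero bounded adjoint solution at a hyperbolic equilibrium of $b_0$, which is impossible.

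Shrink $\mathcal U$ so that every $b\in\mathcal U$ gives a regular pair whose equilibria lie in the interiors of the $V_i$, one in each.

An *$n$-pair* for $b$ is a pair $(u,\psi)$ such that:

* $u$ is an entire solution, with $u(t)\in V_i$ for $t\le-n$ and $u(t)\in V_j$ for $t\ge n$, for some $i\ne j$;
* $\psi\in\mathcal N(u)$ and $\sup_t\|\psi(t)\|=1$.

Iterating (10) gives
$$\|\psi(t)\|\le2^{\,1-(|t|-n)/\tau}, \tag{11}$$
and shows that the supremum is attained in $|t|\le n+\tau$.

Define $\mathcal C_n\supset\mathcal C_n'\supset\mathcal C_n''$ as follows. The set $\mathcal C_n$ consists of the $b\in\mathcal U$ that have an $n$-pair. The set $\mathcal C_n'$ consists of those having an $n$-pair with
$$\int_{\mathbb R}\beta(r)\,h\,dt=0\qquad\text{for all }\beta\in C(J). \tag{12}$$
The set $\mathcal C_n''$ consists of those having an $n$-pair with
$$\int_{\mathbb R}\beta(r)\,\vartheta(\rho)\,h\,dt=0\qquad\text{for all }\beta\in C(J),\ \vartheta\in C_b(\mathbb R). \tag{13}$$

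All three sets are closed in $\mathcal U$, by Lemma 1, (11) and dominated convergence. For (13), note that $\rho$ converges pointwise because $P>0$ on the limiting orbit.

Every $b\in\mathcal U\setminus\bigcup_n\mathcal C_n$ is Morse–Smale. By Baire's theorem, it suffices to prove that each $\mathcal C_n$ has empty interior.

**Step 1: $\mathcal C_n\setminus\mathcal C_n'$ is meagre.** Let $\mathcal X=C([-\infty,\infty];X)$, which is separable. Put
$$(\mathcal Gg)(t)=\int_{-\infty}^te^{-A(t-t')}g(t')\,dt',\qquad\Psi(u,b)=u-\mathcal G\big(b(r)f(u)\big).$$
Near each entire solution, $\Psi$ is a $C^K$ map from $\mathcal X\times C^K(J)$ to $\mathcal X$, and the solution is a zero of $\Psi$.

At a heteroclinic orbit, the equation $D\Psi(v,\beta)=y$ says that $w=v-y$ is a bounded solution of
$$w_t=L(t)w+B(t)y+\beta(r)f(u).$$
Such a solution has limits at $\pm\infty$, because the forcing does and the limit operators are hyperbolic. By (F2), the equation is solvable exactly when
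$$\int\langle By,\psi\rangle\,dt+\int\beta(r)\langle f(u),\psi\rangle\,dt=0\qquad\text{for all }\psi\in\mathcal N(u). \tag{14}$$
This has three consequences.

* By (F1) and (14) with $\beta=0$, the operator $D_u\Psi$ is Fredholm of index less than $K$.
* If $D_u\Psi$ is onto, then $\mathcal N(u)=\{0\}$. Indeed, taking $y=\mathcal Gg$ shows that $v_t=Lv+g$ has a bounded solution for every compactly supported continuous $g$. Now apply (F2).
* If no nonzero $\psi\in\mathcal N(u)$ satisfies (12), then $D\Psi$ is onto. Indeed, as $\beta$ ranges over $C^K(J)$, the second integral in (14) realizes every linear functional on the finite-dimensional space $\mathcal N(u)$.

Let $\Omega$ be the open set on which $\Psi$ is $C^K$, $D\Psi$ is onto, and $D_u\Psi$ is Fredholm of index less than $K$. If $b\in\mathcal C_n\setminus\mathcal C_n'$ and $(u,\psi)$ is an $n$-pair, then $(u,b)\in\Omega$ but $D_u\Psi$ is not onto. By the Sard–Smale theorem, such $b$ form a meagre set.

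**Step 2: rough elements of $\mathcal C_n'$ belong to $\mathcal C_n''$.** Call $b\in C^K(J)$ *rough* if it is not $C^{K+1}$ on any interval. Rough functions are dense: add to a polynomial a small $K$-fold primitive of a continuous nowhere differentiable function.

Let $b$ be rough, with an $n$-pair satisfying (12). Let $\Sigma$ be the set of regular values of $r$ other than $r(\pm\infty)$. It is open and has full measure. Over a small interval $I\subset\Sigma\cap J$, the solutions of $r(t)=s$ form finitely many $C^{K+1}$ branches $t_i(s)$. A subscript $i$ will denote evaluation at $t_i(s)$.

For integers $p\ge0$, and $(s,y)$ near the graph of $b|_I$, define
$$\Gamma_p(s,y)=\sum_i\operatorname{sgn}(\dot r_i)\,\frac{(h\rho)_i}{P_i}\,\frac{\alpha_i^p}{(y\alpha_i-1)^{p+2}}.$$
By Lemma 7, these functions are $C^{K+1}$. They satisfy
$$\partial_y\Gamma_p=-(p+2)\Gamma_{p+1},\qquad\Gamma_p(s,b(s))=\sum_i\frac{h_i}{|\dot r_i|}\Big(\frac{\alpha_i}{\rho_i}\Big)^p.$$

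Using (12) with $\beta$ supported in $I$ gives $\Gamma_0(s,b(s))\equiv0$. Suppose that $\Gamma_p(s,b(s))\equiv0$ but $\Gamma_{p+1}(s_0,b(s_0))\ne0$ for some $s_0\in I$. The implicit function theorem then makes $b$ of class $C^{K+1}$ near $s_0$, contradicting roughness. Hence $\Gamma_p(s,b(s))\equiv0$ for every $p$.

By (9), $\alpha_i/\rho_i=(1+1/\rho_i)/b(s)$. For fixed $s$, this is an injective function of $\rho_i$. Polynomial interpolation therefore gives
$$\sum_i\frac{h_i}{|\dot r_i|}\,\vartheta(\rho_i)=0\qquad(s\in\Sigma)$$
for every function $\vartheta$.

Multiply by $\beta(s)$ and integrate over $\Sigma\cap J$. This proves (13) when $\vartheta(0)=0$: the times with $\dot r=0$ contribute nothing, and the times with $\dot r\ne0$ and $r\notin\Sigma$ form a null set. Constant $\vartheta$ are covered by (12). Thus (13) holds.

**Step 3: $\mathcal C_n''$ contains no polynomial.** Suppose that $b$ is a polynomial and an $n$-pair satisfies (13). We first show that the curve $\Phi(t)=(r(t),\rho(t))$ is injective apart from a countable set of times.

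Introduce the analytic time $\theta=\int_0^tP\,dt'$, and write $r(t)=\hat r(\theta)$. Then $\rho=\hat r'$. The function $\hat r$ is analytic by Lemma 5 and nonconstant by Lemma 3. At least one limit equilibrium is nonzero. At that end $\theta$ is unbounded and $\hat r$ has a finite limit.

The zeros of $\hat r'$ are isolated. They divide the domain into countably many intervals of monotonicity, with analytic inverses $\theta_i(s)$. Two different branches give the same point of $\Phi$ at the level $s$ exactly when $\theta_i'(s)=\theta_j'(s)$.

If this happens for uncountably many $s$, then $\theta_j-\theta_i$ is a constant $c\ne0$. By analyticity, $\hat r(\theta+c)=\hat r(\theta)$ wherever both sides are defined. The limit at the unbounded end then forces $\hat r$ to be constant, a contradiction. So only countably many times share their value of $\Phi$ with another time.

By (13), the push-forward of the finite measure $h\,dt$ under $\Phi$ is zero. For a compact interval $I$, the set $\Phi^{-1}(\Phi(I))$ differs from $I$ by a countable set. Hence $\int_Ih\,dt=0$ for every $I$, and $h\equiv0$. This contradicts Lemma 6.

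**Step 4: conclusion.** Suppose $\mathcal C_n$ contains a nonempty open set $\mathcal O$. By Step 1, the closed set $\mathcal C_n'$ is dense in $\mathcal O$, so it contains $\mathcal O$. By Step 2, the closed set $\mathcal C_n''$ contains the rough elements of $\mathcal O$, so it too contains $\mathcal O$. But $\mathcal O$ contains a polynomial, contradicting Step 3. ∎

## 6. Proof of Theorem A

(1) Let pairs that are not Morse–Smale converge to $(a,f)$. By (5), they have entire solutions $u_l$ and $\psi_l\in\mathcal N(u_l)$ with $\sup\|\psi_l\|=1$. Translate time so that $\|\psi_l(0)\|\ge\frac12$. Lemma 1 gives an entire solution for $(a,f)$ with $\mathcal N(u)\ne\{0\}$. So $(a,f)$ is not Morse–Smale. This proves all the openness statements.

(2) Density follows from Lemma 4(1) and Proposition 8. If $a$ is nondecreasing, first replace it by $a+\varepsilon(1-e^{-s})$, which has positive derivative. Scaling preserves this property. So does any sufficiently $C^1$-small perturbation supported in a fixed compact interval.

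(3) The first statement follows from Lemma 4(2) and Proposition 8.

Under (CM), approximate $f''$ uniformly on $[-R-1,R+1]$ by $-uq(u^2)$, where the polynomial $q$ is positive on $[0,(R+1)^2]$. Extend this function continuously by constants. Integrate twice, with value $0$ and slope $1$ at the origin. For a close enough approximation, the result belongs to $\mathcal F^2$, satisfies (CM), is bistable, and is analytic near $[-R,R]$. Now apply (2). ∎

## 7. Proof of Theorem B

Let $f=u-u^3$ and $\lambda=1$, and use the time of (1). With $P$ and $\alpha=\alpha(u)$ as in (9),
$$\dot r=P\,\big(\alpha(u)-a(r)\big),\qquad\alpha(u)=\frac{\int f'(u)u_x^2}{\|u_{xx}\|^2}\le1. \tag{15}$$

On the branch $k=1$, define $c$ by $c(D)=\pi^2/T^2$. By Theorem C, this is a smooth decreasing function on $(0,\infty)$, and $c(0+)=1$.

Call a smooth $a\in\mathcal A^1$ *admissible* if $a\ge3/4$, $a(0)>1$, and all zeros of $a-c$ are simple. For such $a$, the origin is a hyperbolic sink. There are no equilibria with $k\ge2$, because $T>k\pi$ gives $\Lambda>1$. The other equilibria are pairs $\pm\phi$, one for each zero of $a-c$. By Theorem C they are hyperbolic, of index $0$ if $(a-c)'>0$ and of index $1$ if $(a-c)'<0$.

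We construct a path of admissible coefficients along which one unstable orbit changes its limit.

**Step 1: an orbit from a saddle to $0$.** Choose $0<s_1<s_2<s_3$ with $c(s_3)>7/8$. Take an admissible $a_0$ that equals $5$ on $[0,s_1]$, such that $a_0-c$ vanishes exactly at $s_2$ and $s_3$. The only saddles are the equilibria $\pm\phi$ at the level $s_2$, where $\phi>0$.

The attractor is connected and symmetric under $u\mapsto-u$. Hence there is an orbit $u$ from $\phi$ to $0$. It is positive for $t\ll0$ by $C^1$ convergence, and then for all $t$ by the maximum principle.

**Step 2: $\alpha(u(t))<c(r(t))$ for large $t$.** Consider functions of the form
$$v=\xi\sin x+\varepsilon\xi^3\sin3x+o(\xi^3)\quad\text{in }H^2,\qquad\xi\to0,$$
with remainder orthogonal to $\sin x$. Up to errors $o(\xi^6)$,
$$\tfrac2\pi\|v_x\|^2=\xi^2+9\varepsilon^2\xi^6,\qquad\tfrac2\pi\|v_{xx}\|^2=\xi^2+81\varepsilon^2\xi^6,\qquad-\tfrac2\pi\langle v^3,v_{xx}\rangle=\tfrac34\xi^4-3\varepsilon\xi^6.$$
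With $p=\frac2\pi\|v_x\|^2$, it follows that
$$\alpha(v)=1-\tfrac34p+(3\varepsilon-72\varepsilon^2)p^2+o(p^2). \tag{16}$$

Let $\Pi$ be the orthogonal projection onto $(\sin x)^\perp$, so that $\Pi\sin^3x=-\frac14\sin3x$. On the positive branch bifurcating from $0$, we have $(c\,\partial_x^2+1)\Pi v=\Pi v^3$ with $c\to1$. Hence $\varepsilon=1/32$. Since $\alpha=c$ on this branch, the coefficient of $p^2$ in $c$ is $3/128$.

For large $t$, our orbit solves $u_t=5u_{xx}+u-u^3$, so $\|u_x\|=O(e^{-4t})$. Its first Fourier coefficient $\xi=\frac2\pi\langle u,\sin x\rangle$ satisfies
$$-(4+\|u\|_\infty^2)\,\xi\le\dot\xi\le-4\xi.$$
Thus $e^{4t}\xi\to\xi_\infty>0$.

On the range of $\Pi$, the spectrum of $5\partial_x^2+1$ lies in $(-\infty,-19]$. Therefore $\Pi u=O(e^{-12t})$ in $X$, and $y=e^{12t}\Pi u$ satisfies
$$y_t=(5\partial_x^2+13)y+\tfrac14\xi_\infty^3\sin3x+o(1),$$
with the error measured in $X$. Hence $y\to\frac1{128}\xi_\infty^3\sin3x$ in $H^2$. So $\varepsilon=1/128$, and the coefficient in (16) is $3/128-72/128^2<3/128$. This proves the claim.

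Fix a large $t_*$ such that $s_*=r(t_*)<s_1$, and choose $d$ with
$$\max\{\alpha(u(t_*)),7/8\}<d<c(s_*).$$
By (15), $t_*$ is the first time at which $r=s_*$.

For an admissible $a$ that equals $a_0$ on $[s_1,\infty)$, let $u^a$ be the solution that coincides with $u$ for $t\ll0$. It is a positive entire solution emanating from the saddle $\phi$.

**Step 3: a narrow dip does not stop the orbit.** Let $\zeta$ be smooth, even and supported in $[-1,1]$, with $\zeta(0)=1$ and $\zeta'<0$ on $(0,1)$. Put
$$a_\eta(s)=a_0(s)-(5-d)\,\zeta\big((s-s_*)/\eta\big).$$
For small $\eta$, the function $a_\eta-c$ has exactly two new zeros, both simple. So $a_\eta$ is admissible.

The solution $u^{a_\eta}$ agrees with $u$ until $r=s_*+\eta$. Its state at that moment tends to $u(t_*)$ in $H^2$ as $\eta\to0$. Entire solutions are equicontinuous in $H^2$, uniformly in $\eta$, and $a_\eta\ge d>\alpha(u(t_*))$ on $[0,s_1]$.

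By (15), $\dot r$ then stays below a fixed negative constant for a fixed positive time. For small $\eta$, the orbit therefore reaches $r=s_*-\eta$. Below that level $a_\eta=5$, so $u^{a_\eta}\to0$. Fix such an $\eta$.

**Step 4: a wide dip does.** Put $\kappa=(c(s_*)-d)/2$ and $s_0=\min\{s_*,\kappa\}$. The $H^2$ bound of Section 2 is uniform over admissible $a$. By compactness, there is $\xi_0>0$ such that every nonnegative function obeying this bound, with $r=s_0$, has first Fourier coefficient at least $\xi_0$. Fix $0<\delta<\min\{s_0,\pi\xi_0^2/2\}$.

Choose an increasing diffeomorphism $\omega$ of $[0,s_1]$, equal to the identity near the endpoints, that maps $[\delta,s_*]$ into $\{a_\eta-c<-\kappa\}$. For $0\le\sigma\le1$, set
$$a^\sigma=c+(a_\eta-c)\circ\big((1-\sigma)\,\mathrm{id}+\sigma\omega\big)\quad\text{on }[0,s_1],$$
and $a^\sigma=a_0$ elsewhere. On $[0,s_1]$ we have $c>7/8$ and $a_\eta-c>-1/8$, so every $a^\sigma$ is admissible. Moreover, $a^0=a_\eta$, and $a^1\le1-\kappa$ on $[\delta,s_0]$.

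Recall that $\|v\|_\infty^2\le\|v_x\|^2$ for $v\in X$. While $\delta\le r\le s_0$, the first Fourier coefficient of $u^{a^1}$ therefore satisfies
$$\dot\xi\ge(\kappa-r)\xi\ge0.$$
If the orbit passed from $r=s_0$ to $r=\delta$, it would arrive with $\delta\ge\pi\xi^2/2\ge\pi\xi_0^2/2$. This is false, so $u^{a^1}$ does not converge to $0$.

**Step 5: conclusion.** Along the path $a^\sigma$, all equilibria stay hyperbolic and vary continuously. For each sink, the set of $\sigma$ for which $u^{a^\sigma}$ converges to that sink is open. These sets are disjoint. The set belonging to the origin contains $0$ but not $1$, so they cannot cover $[0,1]$.

For some $\sigma$, the orbit from $\phi$ therefore converges to an equilibrium of index $1$. The tangent line of $W^u(\phi)$ is spanned by $u^{a^\sigma}_t$. This vector is also tangent to the stable manifold of the target, which has codimension one. The intersection is not transversal. ∎
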